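# Exact renormalization group flow of the pair contact process with diffusion through its singular scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the renormalization group flow of the pair contact process with diffusion (PCPD) through the finite scale singularity that stops perturbation theory. In two dimensions and at weak coupling, we prove that the lattice model obeys a closed functional flow on both sides of the singular scale. The nonanalyticity lies in the response field, has exponent 5/3, and generates a pair reaction term that grows quadratically past that scale. The directed percolation mass term found earlier in truncated flows is absent from the exact theory whenever annihilation at least balances branching. In every dimension the singularity controls the phase boundary: where it occurs, the transition is displaced from its mean-field position by the square root of the growth-limiting rate, and below its threshold the displacement is of smaller order.

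---

Diffusing particles that multiply and annihilate provide the simplest examples of transitions into absorbing states. When a lone particle can branch, the transition usually belongs to the directed percolation (DP) class, and the renormalization group (RG) describes it well [1].

Much less is known when every reaction requires an encounter. The standard example is the PCPD [2], with reactions $2A\to3A$ and $2A\to\emptyset$ at rates $\sigma$ and $\lambda$, and a growth-limiting reaction $3A\to\emptyset$ at rate $\lambda'$. Simulations have been read both for [3] and against [4] DP behavior.

For $\lambda'=0$ the transition is at $\sigma=2\lambda$ [5], and the variance of the density is known exactly there [6]. Janssen *et al.* [7] derived a one-loop functional flow and found that it runs away on this line. Gredat *et al.* [8] integrated numerically the local potential approximation (LPA) of the nonperturbative RG, expanded to third or fourth order in the response field. They found that the potential acquires a corner in the density at a finite scale. From the resulting linear terms they inferred that the critical behavior is DP or a conjugated class. They left open the meaning of the singular scale and the position of the transition at strong coupling.

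In this Letter we treat the singularity without truncation. We prove that the flow of Ref. [7] is an exact limit of the two-dimensional model, also beyond the singular scale (A), and we determine its behavior there (B). We bound the linear term in the exact theory (C). Finally, we prove that both phases exist in every dimension and relate their boundary to the singularity (D). We do not determine the critical exponents of the transition itself.

*The model and its field theory.* Particles on $\mathbb Z^d$ hop to each neighbor at rate $D$. On a site holding $n$ particles, the three reactions occur at rates $\sigma(n)_2$, $\lambda(n)_2$ and $\lambda'(n)_3$, where $(n)_j=n(n-1)\cdots(n-j+1)$ and $\lambda>0$. The Doi-Peliti potential is

$$U=\phi^2(g_1\bar\phi+g_2\bar\phi^2+g_3\bar\phi^3)+\lambda'\phi^3[(1+\bar\phi)^3-1],\tag{1}$$

with $g_1=2\lambda-\sigma$, $g_2=\lambda-2\sigma$ and $g_3=-\sigma$. We write $U_k(\psi,\bar\psi)$ for the effective potential at scale $k$, and $m_j=\langle(n_0)_j\rangle$. The letters $c,C$ denote positive constants that may change from line to line.

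Let $G$ be the mean total time that two free walkers, started on the same site, spend together. It is infinite for $d\le2$. For $g_1=\lambda'=0$, the correlation $c(r)=\langle n_0(n_r-\delta_{r0})\rangle$ obeys [6]

$$\partial_tc=(2D\Delta+6\lambda\delta_{r0})\,c,\tag{2}$$

where $\Delta$ is the lattice Laplacian. This operator has a positive eigenvalue exactly when $6\lambda G>1$. Under the same condition the ladder sum $g_2(k)=-3\lambda/(1-6\lambda G_k)$, where $G_k$ is $G$ with an infrared cutoff, has a pole at a finite scale. This is the singularity we study.

*The exact flow in $d=2$.* Let $N(t)$ be the number of particles produced from two particles at the origin. Set $g=3\lambda$ and $t=\exp(8\pi Ds/g)$.

**(A)** *Let $d=2$ and $g\to0$, with $\sigma_0=\sigma/g\le2/3$ fixed and $\lambda'=O(g)$. For every $s>0$, $N(t)$ converges in law, and*

$$F(s,z)\equiv\lim\langle z^{N(t)}\rangle=z^2+2s\,u(s,z),\tag{3}$$

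*where, for $|z|<1$ and all $s$,*

$$\partial_su=u\,\partial_z^2u,\qquad u(0,z)=\tfrac13(1-z^2)+\sigma_0(z^3-z^2).\tag{4}$$

The function $u$ is the running pair vertex. With the time cutoff $t=k^{-2}$ and $z=1+\bar\psi$, the coefficient of $\psi^2$ in the potential is the second virial coefficient $-\frac1{2t}\sum_r[\langle z^{N(t)}\rangle_r-z^2]$, where the two particles start at separation $r$. Their probabilities of meeting before $t$ sum to $8\pi Dt/\ln t$ asymptotically. Decomposing at the first meeting shows that this coefficient is asymptotic to $-g\,u$.

Equation (4) is the one-loop equation of Ref. [7]. It is also the order-$\psi^2$ part of the LPA of Ref. [8] in any $d$, with $s$ a decreasing function of $k$. Dunlap, Gu and Graham met it in the two-dimensional stochastic heat equation, and studied it as long as $\sqrt u$ remains Lipschitz [9]. We need it after that time.

Our derivation adapts the logarithmic time scale method of Cox and Griffeath [10]. It uses the following estimate [10,11]: two planar walkers at distance $t^{\beta/2+o(1)}$ meet within time $t^{\beta'}$ with limiting probability $1-\beta/\beta'$, for $\beta'\ge\beta>0$.

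(i) Only finitely many reactions matter. A reaction is a birth with conditional probability at most $2/3$, and otherwise lowers $N$ by at least 2. Thus $N$ is dominated by a centered walk with steps $+1$ and $-2$. Reactions cease when $N\le1$, so their total number is tight, uniformly in $g$. We may therefore follow only the first $M$ reactions, with $M$ fixed. Three free planar walkers spend a bounded mean time on a common site, so the probability that one of these reactions is $3A\to\emptyset$ is $O(g)$.

Take a subsequence along which the types of the reactions and their times, measured by $s\in[0,\infty]$, converge in law. Call $s$ regular if it is not an atom of these limit laws. All but countably many $s$ are regular. For those, put $\hat F=\lim\langle w^{\nu(t)}z^{N(t)}\rangle$, where $\nu(t)$ counts reactions.

(ii) At regular $s$ the particles are separated. The probability of a reaction during $[t/2,t]$ tends to zero. Under free motion on this interval, a given pair ends within distance $t^{1/2-\epsilon}$ with probability $O(t^{-2\epsilon})$. Each ancestral path consists of at most $M+1$ free stretches, so with high probability none goes beyond $t^{1/2+\epsilon}$. All mutual distances are therefore $t^{1/2+o(1)}$.

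(iii) We now pass from $t$ to $t^{1+h}$, with $s$ and $s(1\pm h)$ regular. Under free motion a given pair meets in this window with probability $h+O(h^2)$, after waiting at least $t^{1-o(1)}$. Every other pair contains a walker independent of the two that meet, so it is then at distance at least $t^{1/2-o(1)}$. Two different pairs thus meet with probability $O(h^2)$, and a given pair is the first to meet with probability $h+O(h^2)$.

For a duration $t^{1-h}$ after the meeting, the descendants of this pair cannot reach the other particles. They form an independent copy of the original process. By (ii), all distances are then at least $t^{(1-h)/2-o(1)}$, so a further meeting before $t^{1+h}$ has conditional probability $O(h)$. Hence, at each order in $w$,

$$\hat F(s+sh)-\hat F(s)=\frac h2\,[\hat F(s-sh)-z^2]\,\partial_z^2\hat F(s)+O(h^2).$$

The probability of any reaction in the window is $O(h)$, so every $s>0$ is in fact regular. Letting $h\to0$, we find that $\hat u=(\hat F-z^2)/2s$ obeys $\partial_s\hat u=\hat u\,\partial_z^2\hat u$.

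(iv) The limit is unique. The time that two free walkers started together spend together up to $t$ has mean asymptotic to $s/g$, and second moment at most twice its squared mean. No other starting point gives a larger mean. At small $s$, one birth therefore has probability $2\sigma_0s+O(s^2)$, one annihilation $2s/3+O(s^2)$, and two or more reactions $O(s^2)$. This gives

$$\hat u(0)=w(\sigma_0z^3+\tfrac13)-(\sigma_0+\tfrac13)z^2 .$$

At order $w^0$ the flow is a Riccati equation for the coefficient of $z^2$. At each higher order it is a finite linear system with a source from lower orders. All subsequences thus have the same limit. By tightness we may set $w=1$ in the integrated equation for $|z|<1$, which proves (A). We also obtain that $u$ is continuous for $s\ge0$ and $|z|\le1$.

*Crossing the singularity.* For $g_1>0$ the pair vertex has no singularity, in any dimension and at any coupling. Indeed, there is then a $z_0>1$ with $\sigma z_0^2\le\lambda(1+z_0)$, and $z_0^{N(t)}$ is a supermartingale. Thus $\langle z^{N(t)}\rangle$ is analytic and bounded in $|z|<z_0$, uniformly in $t$.

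We therefore take $g_1=0$ and use the variable $x=1-z=-\bar\psi$. Then $u(0)=x^2(1-2x/3)$, and the Taylor expansion of Eq. (4) blows up at $s_c=1/2$. Put $\delta=s-s_c$ and $\gamma(s)=\partial_xu(s,0^+)$, so that $g\gamma(s)$ is the running value of $g_1$. The symbol $\asymp$ means that the ratio stays between two positive constants.

**(B)** *For small $x>0$ and small $|\delta|$,*

$$u\asymp\frac{x^2}{|\delta|+x^{1/3}}\quad(\delta\le0),\qquad u\asymp x\,(\delta+x^{1/3})^2\quad(\delta\ge0).\tag{5}$$

*In particular $u(s_c)\asymp x^{5/3}$. Moreover $\gamma=0$ for $s\le s_c$, and $\gamma\asymp\delta^2$ just above $s_c$. As $s\to\infty$, the ratio of $u$ to $x(3/2-x)/2s$ tends to 1 uniformly on $0<x<3/2$.*

We first collect some elementary properties. Since $F(s,1)=1$, $u$ vanishes at $x=0$. For $|z|<1$ we have $u=u(0)\exp\int_0^s\partial_z^2u\,ds'$. Hence $u$ has a simple zero at $x=3/2$ and is positive on $(0,3/2)$. For $0\le x\le1$, $F$ is convex and $\partial_sF=u\,\partial_z^2F\ge0$. It follows that

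$$su\text{ and }s\gamma\text{ are nondecreasing in }s,\qquad u\ge\gamma x-x^2/2s.\tag{6}$$

If $v$ is a supersolution of Eq. (4) with bounded $\partial_x^2v$, then $f=v-u$ obeys $\partial_sf\ge u\,\partial_x^2f+(\partial_x^2v)f$. The maximum principle therefore applies, and likewise for subsolutions. We use three barriers, with $\tau=s_c-s$.

The first is a lower barrier for $\tau>0$. Let $\omega=(\tau^3+Ax)^{1/3}$, $q=Ax/\omega^3$ and $v=x^2/2\omega$. Then

$$\frac{\partial_sv}{v}=\frac{(1-q)^{2/3}}{\omega}\le\frac{1-2q/3+2q^2/9}{\omega}=\partial_x^2v,$$

so $v$ is a subsolution. For large $A$ it lies below $u$ at $s=0$ for $x\le1$, and at $x=1$ for $s\le s_c$. Hence

$$u\ge\frac{x^2}{2(\tau^3+Ax)^{1/3}}\qquad(s\le s_c,\ x\le1).\tag{7}$$

The second is an upper barrier of the kind used for Fisher-KPP fronts. Let $v=x^2\Phi(\xi)/2\tau$, with $\xi=x/12\tau^3$ and

$$\Phi=1-\xi+4\xi^{3/2}\quad(\xi\le\tfrac1{36}),\qquad\Phi=\tfrac{107}{108}\quad(\xi\ge\tfrac1{36}).$$

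The function $\Phi$ is $C^1$, so the maximum principle applies at the junction with one-sided second derivatives. The condition for a supersolution is

$$\Phi+3\xi\Phi'-\Phi\,(\Phi+2\xi\Phi'+\tfrac12\xi^2\Phi'')\ge0 .$$

It is obvious for $\xi>1/36$. For $\xi\le1/36$, put $b=4\sqrt\xi\le2/3$. The left side equals

$$\tfrac18\xi b-\xi^2(1-b)(3-\tfrac{35}8b)\ \ge\ \xi\,(\tfrac12\sqrt\xi-3\xi)\ \ge\ 0 .$$

Since $\Phi\ge1-\xi$, we have $v\ge u$ at $s=0$. Hence $u\le v\le x^2/2\tau$ for all $s<s_c$.

The third barrier carries this bound across $s_c$. A quadratic polynomial $Q$ given at time $s_0$ evolves exactly into $Q/[1-(s-s_0)Q'']$. At $s_0=s_c-\tau_0$, with $0<\tau_0\le1/2$, the second barrier gives

$$u\le Q=\frac{107}{108}\,\frac{x^2}{2\tau_0}+\frac{\tau_0^2x}{648}.$$

For $-\tau_0\le\delta\le\tau_0/214$ the denominator is at least $1/216$, and so

$$u\le107x^2/\tau_0+\tau_0^2x/3.\tag{8}$$

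Choosing $\tau_0=214|\delta|+x^{1/3}$, and using $u\le x^2/2\tau$ when $\tau>x^{1/3}$, gives both upper bounds in Eq. (5). Equation (7) gives the lower bound for $\delta\le0$.

It remains to show that $\gamma$ becomes positive. Integrate $\partial_s\ln u=\partial_x^2u$ twice in $x$ and once in $s$, which is legitimate because $\partial_x^2u\ge-1/s$:

$$x\int_{s_c}^s\gamma\,ds'=\int_{s_c}^su(s',x)\,ds'-\int_0^x(x-y)\ln\frac{u(s,y)}{u(s_c,y)}\,dy.$$

Take $x=\eta\delta^3$ with $\eta<1$. By Eqs. (6) and (7), $u(s',x)\ge cx^{5/3}$. By Eqs. (7) and (8), the ratio in the logarithm is at most $C(\delta^3/y)^{2/3}$. Therefore

$$\int_{s_c}^s\gamma\,ds'\ge\delta^3\,[\,c\,\eta^{2/3}-C\eta\ln(e/\eta)\,].$$

The bracket is positive for a small fixed $\eta$. Since $s\gamma$ is nondecreasing, $\gamma\ge c\delta^2$. Together with $u\ge cx^{5/3}$ and Eq. (6), this completes Eq. (5).

Finally, at a time slightly above $s_c$, $u$ lies between two positive multiples of $x(3/2-x)$. Both evolve into $x(3/2-x)/(2s+\text{const})$. This proves (B).

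The flow thus generates a perturbatively forbidden term, namely $\psi^2\bar\psi$, and ends in the quadratic form characteristic of pair annihilation and coagulation. The mechanism resembles gelation. The limit law of $N$ has mean $2-2s\gamma$, because past $s_c$ part of the mass is carried by clusters whose size diverges and whose probability vanishes as $g\to0$.

This also locates the difficulty in earlier treatments. The runaway of Ref. [7] was found for the Taylor coefficients and for $\bar\phi>0$, where the generating function need not converge. The truncation of Ref. [8] expands about $\bar\psi=0$, the very point where analyticity is lost.

*The linear term.* We now test the generation of the DP mass term $\psi\bar\psi$, in any dimension and at any coupling. We use the constant regulator $R_k=k^2$, for which the regulated theory is again a particle system, with an added decay $A\to\emptyset$ at rate $k^2$. A source $J$ for $\bar\phi$ injects particles at rate $J$ per site. If $\psi$ is the stationary density, the exact equation of state is

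$$V_{1,k}(\psi)\equiv\partial_{\bar\psi}U_k(\psi,0)=J-k^2\psi.$$

**(C)** *For $\lambda'>0$, $k>0$, and a periodic lattice of any size,*

$$g_1m_2+3\lambda'm_3=V_{1,k}(\psi)\le J\left[\psi+\frac{4dD\psi+J}{k^2}\right].\tag{9}$$

*For $g_1\ge0$ it follows that $0\le V_{1,k}\le C\psi^2$ as $J\to0$, uniformly in the size.*

The equality is the balance of particle number. For the inequality, count only the particles that have never shared a site. Injections form a Poisson process, and an added particle does not affect the others before its first encounter. By Mecke's formula [12], the density of these particles is $J\int_0^\infty e^{-k^2t}P(t)\,dt$. Here $P(t)$ is the probability that an independent walker meets no particle of the stationary system during a time $t$.

The walker starts on an occupied site with probability at most $\psi$. It steps onto one at a mean rate at most $2dD\psi$, and particles arrive on its site at mean rate $2dD\psi+J$. Thus $P(t)\ge1-\psi-(4dD\psi+J)t$. The density just computed is at most $\psi$, which gives Eq. (9). For $g_1\ge0$ we have $\psi\le J/k^2$, and Eq. (9) then gives $J=O(\psi)$ and the last assertion.

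No mass term is therefore generated for $g_1\ge0$, including at $g_1=0$ where the singularity occurs. For $g_1<0$, Eq. (9) still excludes a positive one.

*The phase boundary in all dimensions.* Let $\lambda'>0$ and start from a Poisson state of positive density. By the infinite system we mean any limit of periodic systems. The triplet reaction bounds all its moments uniformly in time. We call it inactive if the density $\rho(t)$ tends to zero, and active otherwise.

**(D)** *Fix $d$, $D$ and $\lambda$. The system is inactive for $\sigma\le2\lambda$.*

1. *If $6\lambda G>1$, there are $0<c<C$ such that, for all small $\lambda'$, it is inactive for $\sigma-2\lambda\le c\sqrt{\lambda'}$ and active for $\sigma-2\lambda\ge C\sqrt{\lambda'}$.*
2. *If $6\lambda G<1$, then for every $\alpha>0$ and all sufficiently small $\lambda'$, it is active for $\sigma-2\lambda\ge\alpha\sqrt{\lambda'}$.*

Case 1 covers all couplings in $d\le2$ and strong coupling in $d\ge3$. It answers a question raised in Ref. [8]: when the flow is singular and $\lambda'$ is small, $g_1=0$ lies strictly inside the inactive phase.

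*The inactive side.* Write $a=\sigma-2\lambda$ and $K=\lambda'^{-1/2}$, so that

$$\dot\rho=am_2-3m_3/K^2.\tag{10}$$

It suffices to show that $\rho$ converges and that $m_3$ is integrable in time. Indeed, a limit of time averages is then a stationary, translation invariant measure with $m_3=0$. Under a stationary measure, the local patterns of positive probability are closed under hops. A positive density would thus force $m_3>0$, so $\rho\to0$. For $a\le0$, both requirements follow from Eq. (10).

Now let $6\lambda G>1$ and $0<a\le1/K$. Let $\chi(r)>0$ be the bound state of Eq. (2), with eigenvalue $E>0$ and $\sum_r\chi(r)=1$. Put $H=\sum_r\chi(r)c(r)\ge\chi(0)m_2$ and $m_*=\langle n_0^2(n_0)_3\rangle$.

The excess births add nonnegative terms to Eq. (2). The triplet reaction subtracts at most $3K^{-2}\langle(n_0)_3(n_r+n_{-r})\rangle$. Using

$$n_r(n_0)_3\le K(n_0)_3+K^{-1}\left(n_0^5\mathbf 1_{n_0>K}+n_r^5\mathbf 1_{n_r>K}\right),$$

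we obtain, for large $K$,

$$\dot H\ge EH-6m_3/K-C_1m_*/K^3.\tag{11}$$

Reactions change $(n)_3$ at the mean rate

$$3a(n)_2^2+18\lambda(n)_3+12\lambda(n)_2-K^{-2}(9n^2-45n+60)(n)_3 .$$

Here $(n)_2^2=(n+1)(n)_3+2(n)_2$, $\;9n^2-45n+60\ge n^2/2$, and $3n/K\le n^2/4K^2+9$. Hopping adds at most $C(m_2+m_3)$ to $\dot m_3$. Hence

$$\dot m_3\le C(m_2+m_3)-m_*/4K^2.\tag{12}$$

For large $K$, the combination $I=H-4C_1m_3/K$ therefore obeys $\dot I\ge c_1m_2-C_2m_3/K$, with $c_1=E\chi(0)/2$. Together with Eq. (10), this gives

$$\frac d{dt}\left(\frac{aI}{c_1}-\rho\right)\ge\frac{m_3}{K^2}\qquad\text{if }a\le\frac{2c_1}{C_2K}.$$

The quantity in parentheses is bounded, so $m_3$ is integrable. The inequality for $I$ shows that $m_2$ is integrable too, and $\rho$ converges.

*The active side.* For $a=\alpha/K$ and $K\to\infty$, the variables $y_i=n_i/K$ in a finite box converge, by the diffusion approximation [13], to the solution of the Itô equation

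$$dy_i=[D\Delta y_i+b(y_i)]\,dt+\sqrt{6\lambda}\,y_i\,dW_i,\qquad b(y)=\alpha y^2-3y^3.\tag{13}$$

Write $y_i=\mathcal E_iv_i$ with $\mathcal E_i=\exp(\sqrt{6\lambda}\,W_i-3\lambda t)$. The $v_i$ obey cooperative ordinary differential equations, so solutions are monotone in the initial data and in the drift.

Let $B=\{1,\dots,\ell\}^d$, let $B_\pm$ be its translates by $\pm\ell$ along the first axis, and set $y=0$ outside $\Lambda=\{-2\ell,\dots,3\ell\}^d$. Given $\epsilon>0$, we seek $\ell,t_0,\theta,R$ with the following spreading property. If $y(0)$ is supported in $B$, with $y_i(0)\le R\theta$ and $\sum_iy_i(0)\ge\theta|B|$, then with probability at least $1-\epsilon$,

$$\sum_{i\in B_\pm}\min(y_i(t_0),R\theta)>2\theta|B|\quad\text{for both signs}.\tag{14}$$

We establish this for large $\alpha$, then for every $\alpha>0$ when $6\lambda G<1$, and finally transfer it to the particles.

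(i) For large $\alpha$, take $\ell=t_0=\theta=1$ and $R=3$. Choose $A$ so that, with probability at least $1-\epsilon$, all $\mathcal E_i$ stay in $[1/A,A]$. On every site we then have $\dot v\ge-2dDv+\alpha v^2/A-3A^2v^3$. For large $\alpha$ this keeps $v\ge1$ on the site of $B$. Its neighbors thus receive an extra term at least $D/A^2$. With this term, the lower bound on their speed is at least $D/2A^2$ on $[0,3A]$, and it diverges with $\alpha$ at each $v>0$. They pass $3A$ before time 1 and stay above it, which gives Eq. (14).

(ii) Let $6\lambda G<1$ and $\alpha>0$. Take $\ell$ large, $t_0=\ell^2$ and $\theta=\Theta/\ell^2$. By monotonicity, assume $\sum_iy_i(0)=\theta|B|$. The Dirichlet heat kernel from $B$ to $B_\pm$ at time $t_0$ is at least $c_0\ell^{-d}$, with $0<c_0<1$. Define $\kappa$ by $c_0e^{\kappa t_0}=4$.

Let $Z$ and $\tilde y$ solve Eq. (13) with $b$ replaced by $\kappa y$ and by $\min(b,\kappa y)$, respectively. Then $\tilde y\le y$, $\tilde y\le Z$, and $\langle Z_i(t_0)\rangle\ge4\theta$ on $B_\pm$. The Feynman-Kac formula gives [14]

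$$\langle Z_i(t)Z_j(t)\rangle=e^{2\kappa t}\,\mathbf E\big[y_X(0)\,y_{X'}(0)\,e^{6\lambda L}\big].$$

Here $X,X'$ are the endpoints of free walks started from $i,j$ and killed outside $\Lambda$, and $L$ is the time they spend together. For $i=j$ and without killing, the total time $L_\infty$ is exponential with mean $G$, so $\mathbf Ee^{6\lambda L_\infty}<\infty$. Three consequences follow as $\ell\to\infty$ at fixed $R$ and $\Theta$.

First, distant walks rarely meet, so the average of $Z(t_0)$ over $B_\pm$ has variance $o(\theta^2)$.

Second, $\langle Z_i(t_0)^2\rangle\le C\theta^2+o(\theta^2)$, with $C$ independent of $R$. Indeed, paths that meet after time $\ell$ contribute $o(\theta^2)$. For the others, the remaining free motion averages each factor $y(0)$ to at most $C\theta$. Hence $\langle(Z_i(t_0)-R\theta)_+\rangle\le C\theta/R$ for large $\ell$.

Third, choose $p>2$ with $6\lambda(p-1)G<1$. Nelson's hypercontractivity [15] bounds the $L^p$ norm of $Z_i$ by its $L^2$ norm at noise variance multiplied by $p-1$. Thus $\langle Z_i(t)^p\rangle\le C(R\theta)^p$ for $t\le t_0$.

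Since $b\le Cy-y^3$ and $\tilde y\le Z$, Itô's formula for $\sum_i\tilde y_i^p$ now gives

$$\int_0^{t_0}\sum_i\langle\tilde y_i^{p+2}\rangle\,dt\le C|B|\ell^2(R\theta)^p.$$

Separating $y\le\alpha/6$ from $y>\alpha/6$ shows that $(\kappa y-b)_+\le\kappa^2/2\alpha+Cy^{p+2}$. The equation for the mean of $Z-\tilde y$ then yields

$$\sum_i\langle Z_i(t_0)-\tilde y_i(t_0)\rangle\le C\theta|B|\left[\Theta^{-1}+R^p\Theta^{p-1}\ell^{4-2p}\right].$$

Finally, $\min(y,R\theta)\ge Z-(Z-R\theta)_+-(Z-\tilde y)$. Choose $R$ and $\Theta$ large, and then $\ell$ large. The Markov and Chebyshev inequalities give Eq. (14).

(iii) The particle system is not monotone, so the transfer needs an extra estimate. Let $a\ge\alpha/K$. Drive each move on each site by its own Poisson process of marked times, a mark triggering the move when it is below the current rate. Births in excess of those at $a=\alpha/K$ get separate clocks.

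Call a box good if $\sum_i\min(n_i/K,R\theta)\ge\theta|B|$ in it. Given that $B$ is good, start a local copy $\tilde n$ from $\min(n_i,\lceil R\theta K\rceil)$ on $B$ and from zero elsewhere. It uses the same clocks, has no excess births, and loses the particles that leave $\Lambda$. We stop it if some $\tilde n_i$ exceeds $YK$.

The admissible initial data form a compact set. For large fixed $Y$ and large $K$, the copy therefore remains unstopped and $\tilde n/K$ satisfies Eq. (14), with probability at least $1-3\epsilon$. This event depends only on the initial data and the clocks in $\Lambda$.

We control $r_i=\tilde n_i-n_i$ with a Yamada-Watanabe function [16]. Let $f(r)=0$ for $r\le1$, and $f'(r)=\min(1,2\ln r/\ln K)$ for $r\ge1$. Then $r_+\le f(r)+\sqrt K$. Put $\Psi=K^{-1}\sum_{i\in\Lambda}f(r_i)$. Its drift has three parts.

- Excess births and arrivals from outside $\Lambda$ can only lower $\Psi$.
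- Other hops contribute at most $CK^{-1}\sum_i(r_i)_+$.
- Reactions change $f(r_i)$ only if $r_i\ge-1$, so that both occupations are at most $YK+1$. They then move $r_i$ by at most 3, at rate at most $CK|r_i|$, with drift at most $C|r_i|$. Since $f''(r)\le2/(r\ln K)$ for $r\ge1$, Taylor's formula bounds their contribution by $C(r_i)_+/K+C/\ln K$.

The drift of $\Psi$ is thus at most $C\Psi+C/\ln K$. Consequently $e^{-Ct}\Psi+C(t_0-t)/\ln K$, stopped with the copy, is a nonnegative supermartingale starting from $O(1/\ln K)$.

For translates of $\Lambda$ at mutual distance at least 2, these supermartingales have no common jumps, so their product is also a supermartingale. The probability that $j$ such copies all end unstopped with $\sum_i(r_i)_+>\theta|B|K$ is therefore at most $(C/\ln K)^j$. If the copy succeeds and this excess does not occur, both $B_+$ and $B_-$ are good at time $t_0$.

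Now place translates of $B$ along the first axis and examine them at multiples of $t_0$. Say that a box fails if it is good and its two neighbors are not both good one step later. Consider $j$ space-time boxes at mutual distance greater than 7 in box units. At any one time, at least half of those that fail do so for the same one of the two reasons above. Conditioning successively on time, all $j$ fail with probability at most $(2\sqrt{3\epsilon})^j$ for large $K$.

We can now apply the comparison with dependent oriented percolation [17]. It states that, if such a product bound holds with a small enough constant and the initial boxes are good independently with positive probability, then the box at the origin is good at large even steps with probability bounded away from zero. The required constant depends only on the range 7, so $\epsilon$ can be fixed in advance. Hence $\rho\not\to0$, which completes (D).

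In summary, the finite scale singularity of the PCPD flow can be crossed exactly, and it has an observable consequence in the phase diagram. At weak coupling in $d=2$ it is a kink in the response field that generates a pair term. At all couplings with $g_1\ge0$, the exact theory has no DP mass term. This removes the mechanism proposed in Ref. [8] as grounds for DP or conjugated behavior, but it does not exclude DP behavior at the transition itself. That transition lies at $g_1\le0$, and strictly below zero when the singularity is present and $\lambda'$ is small. Its exponents, the uniqueness of the transition point, and the borderline case $6\lambda G=1$ remain open.

---

[1] M. Henkel, H. Hinrichsen, and S. Lübeck, *Non-Equilibrium Phase Transitions*, Vol. 1 (Springer, 2008).

[2] M. Henkel and H. Hinrichsen, J. Phys. A **37**, R117 (2004).

[3] R. D. Schram and G. T. Barkema, J. Stat. Mech. P03009 (2012).

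[4] S.-C. Park, arXiv:1202.6024; S. Deng, W. Li, and U. C. Täuber, arXiv:2007.09496.

[5] M. J. Howard and U. C. Täuber, J. Phys. A **30**, 7721 (1997).

[6] M. Paessens and G. M. Schütz, J. Phys. A **37**, 4709 (2004).

[7] H.-K. Janssen, F. van Wijland, O. Deloubrière, and U. C. Täuber, Phys. Rev. E **70**, 056114 (2004).

[8] D. Gredat, H. Chaté, I. Dornic, and B. Delamotte, arXiv:1211.1274.

[9] A. Dunlap and Y. Gu, Ann. Probab. **50**, 1204 (2022); A. Dunlap and C. Graham, arXiv:2308.11820. The latter also uses quadratic solutions as barriers and shows that $\sqrt u$ can cease to be Lipschitz at a zero of $u$.

[10] J. T. Cox and D. Griffeath, Ann. Probab. **14**, 347 (1986).

[11] P. Erdős and S. J. Taylor, Acta Math. Acad. Sci. Hungar. **11**, 137 (1960).

[12] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Ch. 4.

[13] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986), Ch. 7.

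[14] R. A. Carmona and S. A. Molchanov, Mem. Amer. Math. Soc. **108**, no. 518 (1994).

[15] E. Nelson, J. Funct. Anal. **12**, 211 (1973).

[16] T. Yamada and S. Watanabe, J. Math. Kyoto Univ. **11**, 155 (1971).

[17] R. Durrett, *Ten Lectures on Particle Systems*, in Lecture Notes in Mathematics **1608** (Springer, 1995), Sec. 4.
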